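# Selling Hidden Actions Is Hard: A Short Proof via Price Floors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *service provider* offers a menu of outcome-dependent payment schemes to a *user* who has one of $n$ private types and cannot observe the provider's action. Bernasconi, Castiglioni, and Celli (2024) proved that the value of an optimal deterministic menu admits no constant-factor approximation in polynomial time, unless $\mathsf P=\mathsf{NP}$. We give a shorter proof. Our reduction from Independent Set has one type, one outcome, and one action per vertex, plus a single shirking action that prevents the provider from offering discounts. After rescaling, the optimal utility lies between the independence number and the independence number plus two. The same argument rules out an $n^{1-\epsilon}$-approximation, which is essentially tight.

## 1 Introduction

Contract theory studies how payments tied to observable outcomes can induce actions that cannot be observed (Holmström, 1979). Usually, the party that delegates a task also writes the contract. In markets for services, such as outsourced training of machine learning models, the terms are often set by the party that does the work. Bernasconi et al. (2024) model this as the *delegation problem*. A service provider posts a menu of actions and payments, and every entry must be credible: once the user has picked it, the provider must have no reason to switch to another action.

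The main negative result of that paper (Theorem 1 there) is that the optimal deterministic menu cannot be approximated within any constant factor. We show that the credibility requirement itself gives a short proof of this theorem.

### 1.1 Challenges, Results, and Techniques

**The obstacle.** To encode Independent Set, one would like to sell each vertex its own product, in such a way that selling to a vertex spoils the sale to its neighbours. Suppose that a buyer values a neighbour's product only slightly. Then a tiny discount on her own product wins her back. Suppose instead that she values it as much as her own. Then the seller can earn the full price from her by selling the neighbour's product, and revenue no longer counts independent vertices.

Bernasconi et al. take the second route. They dilute the unwanted revenue by giving each vertex $|V|$ types, actions, and outcomes, and they analyse how prices interact within and between these groups.

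**A shorter reduction.** We take the first route and make discounts impossible. We add one free action that produces a uniformly random outcome. If a product is priced below its buyer's value, the provider prefers this action to the promised one, so the offer is not credible. Hence a buyer who receives her own product has utility exactly zero, and any attractive offer to a neighbour lures her away. The buyers who receive their own products therefore form an independent set. No copies of vertices are needed, and the only external result we use is the hardness of Independent Set, as in the original proof.

**Results.** The reduction preserves the independence number up to an additive two (Lemma 2). This gives the theorem of Bernasconi et al. with the constant replaced by $n^{1-\epsilon}$ (Theorem 1). It also shows that optimizing over menus of size $k$ is $\mathsf W[1]$-hard (Corollary 4).

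The two proofs use different instances. Those of Bernasconi et al. have zero costs and deterministic outcomes, a restriction that is not part of their statement. Ours use positive costs and one stochastic action, and say nothing about that subclass.

### 1.2 Related Work

The closest work is Bernasconi et al. (2024). We follow them in reducing from Independent Set with geometrically decreasing rewards and inversely proportional type probabilities. They also observe that the provider's incentive constraints act as *price floors*. They use this in their algorithms, while all floors in their hard instances are zero.

The skeleton of our construction goes back to Briest and Krysta (2011). Their reduction for unit-demand pricing has one product per vertex, geometric price thresholds, and consumers who are also interested in the cheaper products of their neighbours. Their consumers buy the cheapest affordable product, so a small discount does not win them back. Our users maximize utility. What we add is the shirking action, which makes this skeleton work for such users.

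Later hardness results for unit-demand pricing are due to Chalermsook et al. (2012) and to Chalermsook, Laekhanukit, and Nanongkai (2013a,b). The latter two papers pass through semi-induced matchings, using graph products or dispersers. Unit-demand pricing is the zero-cost case of the delegation problem, so this line of work offers another, longer, route to inapproximability. Babaioff et al. (2020) reduce Independent Set to a correlation-robust version of unit-demand pricing.

When the principal designs the contracts, Guruganesh et al. (2021) prove APX-hardness for deterministic menus, and Castiglioni et al. (2023) exclude every constant factor. Iyer et al. (2025) study a service provider who can commit to its action.

## 2 Model

We use the model of Bernasconi et al. (2024). An instance has a set $\Theta$ of $n$ types with prior $\xi$, a finite set $\Omega$ of outcomes, and a finite set $\mathcal A$ of actions. Action $a$ has a cost $c_a\ge0$ and an outcome distribution $F_a\in\Delta(\Omega)$. Type $\theta$ has a reward vector $R_\theta\in[0,1]^\Omega$. All numbers are rationals written in binary. We write $[n]=\{1,\dots,n\}$.

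### 2.1 Payment schemes and menus

A *payment scheme* is a pair $(a,p)$ with $a\in\mathcal A$ and $p\in\mathbb R_{\ge0}^\Omega$. It gives utility $F_a^\top p-c_a$ to the provider and $F_a^\top(R_\theta-p)$ to type $\theta$. It is *incentive compatible* (IC) for the provider if $a$ maximizes $F_{a'}^\top p-c_{a'}$ over $a'\in\mathcal A$. Opting out is represented by the pair $(\varnothing,0)$, with $F_\varnothing=0$ and $c_\varnothing=0$.

A *menu* is a list of such IC schemes. Each type opts out if every listed scheme gives her negative utility. Otherwise she picks one that she likes best, with ties resolved in the provider's favour. We denote by $\mathrm{OPT}_k$ the largest expected utility that the provider can obtain with at most $k$ schemes.

### 2.2 The optimization problem

A *direct menu* assigns to each type $\theta$ a pair $(a_\theta,p_\theta)$, which is a payment scheme or the opt-out pair. Let $q_\theta=F_{a_\theta}^\top p_\theta$ be her expected payment. The value $\mathrm{OPT}$ is the maximum of $\sum_\theta\xi_\theta(q_\theta-c_{a_\theta})$ subject to

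$$q_\theta-c_{a_\theta}\ \ge\ F_a^\top p_\theta-c_a\qquad\forall\,\theta\in\Theta,\ a\in\mathcal A,\tag{1}$$

$$F_{a_\theta}^\top R_\theta-q_\theta\ \ge\ F_{a_{\theta'}}^\top R_\theta-q_{\theta'}\qquad\forall\,\theta,\theta'\in\Theta,\tag{2}$$

$$F_{a_\theta}^\top R_\theta-q_\theta\ \ge\ 0\qquad\forall\,\theta\in\Theta.\tag{3}$$

These are the provider's IC, the user's IC, and the user's individual rationality constraints. Recording what each type picks from a menu gives a feasible direct menu with the same utility, so $\mathrm{OPT}_k\le\mathrm{OPT}$.

For $\rho\ge1$, a *$\rho$-approximation* returns a number in $[\mathrm{OPT}/\rho,\mathrm{OPT}]$. The convention with a factor below one is equivalent, by taking reciprocals. A two-sided estimate within a factor $\rho$ gives a $\rho^2$-approximation after division by $\rho$.

## 3 Approximating the optimal direct menu is NP-Hard

Let $\alpha(G)$ be the size of a largest independent set of a graph $G$. We use the following published result (Håstad, 1999; Zuckerman, 2007): *for every constant $\delta>0$, it is NP-hard to distinguish $n$-vertex graphs with $\alpha(G)\ge n^{1-\delta}$ from those with $\alpha(G)\le n^\delta$.*

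**Theorem 1.** *Unless $\mathsf P=\mathsf{NP}$, there is no polynomial-time $\rho$-approximation of $\mathrm{OPT}$ for any constant $\rho$, nor for $\rho=n^{1-\epsilon}$ with any constant $\epsilon\in(0,1)$.*

The theorem follows from the next lemma, which is proved from first principles in Appendix A.

**Lemma 2.** *Given a graph $G$ with $n\ge2$ vertices, one can compute in polynomial time an instance with $n$ types, $n$ outcomes, and $n+1$ actions, and a rational $\beta>0$, such that*

$$\alpha(G)\ \le\ \mathrm{OPT}/\beta\ \le\ \alpha(G)+2.$$

*Moreover, $\mathrm{OPT}_k\ge\beta k$ for every positive integer $k\le\alpha(G)$.*

*Proof of Theorem 1.* Consider a polynomial-time algorithm whose ratio is at most $n^{1-\epsilon}$ for all large $n$. This covers every constant ratio, with $\epsilon=1/2$. Set $\delta=\epsilon/3$, and let $X$ be the output of the algorithm on the instance of Lemma 2. For large $n$, if $\alpha(G)\ge n^{1-\delta}$, then $X/\beta\ge n^{\epsilon-\delta}=n^{2\delta}$. If $\alpha(G)\le n^\delta$, then $X/\beta\le n^\delta+2<n^{2\delta}$. Graphs of bounded size can be handled by enumeration, so we can distinguish the two cases in polynomial time. ∎

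## 4 Consequences for menus with small complexity

The two statements of this section are not needed for Theorem 1, and their proofs are in Appendix B. The first shows that the exponent in the theorem is optimal. Its ratio is already implied by the results of Bernasconi et al. (2024) on menus of size one.

**Proposition 3.** *There is a polynomial-time $n$-approximation of $\mathrm{OPT}$.*

Bernasconi et al. also compute $\mathrm{OPT}_k$ in polynomial time for each fixed $k$, with an exponent that grows with $k$. Lemma 2 indicates that such growth is unavoidable.

**Corollary 4.** *Computing $\mathrm{OPT}_k$ is $\mathsf W[1]$-hard with parameter $k$.*

## A Proof of Lemma 2

**Construction.** Let $G=([n],E)$ and put $s_v=(2n^2)^{-v}$, so that

$$2s_w\le s_v/n^2\qquad\text{whenever }w>v.\tag{4}$$

Take $\Theta=\Omega=[n]$ and $\mathcal A=\{0\}\cup[n]$.

- Action $v\in[n]$ produces outcome $v$ with certainty and costs $(1-1/n)s_v$.
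- Action $0$, the shirking action, produces a uniformly random outcome and costs nothing.
- The rewards of type $v$ are
$$R_v(w)=\begin{cases}s_v&\text{if }w=v,\\ 2s_w&\text{if }w>v\text{ and }\{v,w\}\in E,\\ 0&\text{otherwise.}\end{cases}$$
- Type $v$ has probability $\xi_v=\beta n/s_v$, where $\beta$ is chosen so that these sum to one.

All rewards and costs lie in $[0,1]$, and every number has $O(n\log n)$ bits.

**Completeness.** Let $I$ be an independent set of size $k$. For each $v\in I$, offer action $v$ with payment $s_v$ on outcome $v$ and zero elsewhere. This scheme is IC: the provider earns $s_v/n$ from action $v$, the same from action $0$, and at most zero from any other action.

A type $v\in I$ gets utility zero from her own scheme. She gets $-s_w<0$ from the scheme of any other $w\in I$, since $w$ is not her neighbour. So she picks her own and contributes $\xi_vs_v/n=\beta$. All other types contribute non-negatively, as every offered scheme is profitable. Hence $\mathrm{OPT}\ge\mathrm{OPT}_k\ge\beta k$.

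**Soundness.** Fix a feasible direct menu, and let $I=\{v:a_v=v\}$. The provider's utility is $\beta\sum_vg_v$, where

$$g_v=\frac{n\,(q_v-c_{a_v})}{s_v}\ \le\ \frac{n\,q_v}{s_v}.$$

The following two claims give $\sum_vg_v\le\alpha(G)+2$, which completes the proof.

**Claim 5.** *The set $I$ is independent, and $g_v=1$ for all $v\in I$.*

*Proof.* Let $v\in I$, so that $q_v=p_v(v)$. Payments are non-negative, so shirking earns at least $q_v/n$. Thus (1) gives $q_v-(1-1/n)s_v\ge q_v/n$, that is, $q_v\ge s_v$. By (3), $q_v\le s_v$. Hence $q_v=s_v$, so $g_v=1$ and type $v$ has utility zero. If some $w\in I$ with $w>v$ were adjacent to $v$, then type $v$ would get $2s_w-s_w>0$ from the scheme of $w$, contradicting (2). ∎

**Claim 6.** $\sum_{v\notin I}g_v\le2$.

*Proof.* Let $z$ be the largest index with $a_z=0$, if there is one. By (3) and (4),

$$q_z\ \le\ \frac1n\sum_{w}R_z(w)\ \le\ \Big(1+\frac1n\Big)\frac{s_z}{n}\ \le\ s_z,$$

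so $g_z\le1+1/n$. Every other type $v\notin I$ pays at most $s_v/n^2$:

- If $a_v=\varnothing$, then $q_v=0$.
- If $a_v=w\in[n]\setminus\{v\}$, then $q_v\le R_v(w)\le s_v/n^2$ by (3) and (4).
- If $a_v=0$, then $v<z$, and $z$ is assigned the same action. So $q_v\le q_z\le s_z\le s_v/n^2$ by (2) and (4).

Each of these types therefore has $g_v\le1/n$. The sum is at most $(1+1/n)+(n-1)/n=2$ if $z$ exists, and at most $1$ otherwise. ∎

## B Consequences for menus with small complexity (Section 4)

*Proof of Proposition 3.* Let $W_\theta=\max\{0,\max_a(F_a^\top R_\theta-c_a)\}$, and return $X=\max_\theta\xi_\theta W_\theta$. By (3), $\mathrm{OPT}\le\sum_\theta\xi_\theta W_\theta\le nX$.

It remains to show that $\mathrm{OPT}\ge X$. If $X=0$, let every type opt out. Otherwise, take $\theta$ attaining $X$ and $a$ attaining $W_\theta$, and offer the single scheme $(a,R_\theta)$. It is IC by the choice of $a$. Type $\theta$ accepts it, and every type that accepts it gives the provider $W_\theta>0$. Hence $\mathrm{OPT}\ge X$. ∎

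*Proof of Corollary 4.* Deciding whether $\alpha(G)\ge k$ is $\mathsf W[1]$-hard with parameter $k$ (Downey and Fellows, 1995). Apply Lemma 2 to three disjoint copies of $G$, which together have independence number $3\alpha(G)$. If $\alpha(G)\ge k$, then $\mathrm{OPT}_{3k}\ge3k\beta$. Otherwise, $\mathrm{OPT}_{3k}\le\mathrm{OPT}\le(3(k-1)+2)\beta<3k\beta$. ∎
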